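\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Sharp blow-up for a 4th order PDE involving the Hessian]{Bounded versus blowing up norms for a fourth order parabolic PDE involving the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the epitaxial growth equation $u_t+\Delta^2u=\det(D^2u)$ in a bounded planar domain, with Dirichlet or Navier boundary conditions. For $s\ge0$ and $1\le p<\infty$ we prove that the $W^{s,p}$-norm diverges for every solution with finite lifespan $T$ if and only if $sp\ge2$. For $sp=2$ and $p>1$ the norm grows at least like $|\log(T-t)|^{1/p}$, and this rate is optimal. Optimality follows from the construction of a self-similar singularity of logarithmic type, along which all the $L^p$-norms with $p<\infty$ stay bounded. We also show that the Navier problem is a gradient flow, and that for both boundary conditions blow-up occurs exactly when the energy becomes negative.
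\end{abstract}

\maketitle

\section{Introduction}

In epitaxial growth a crystalline film is built by slowly depositing atoms on a substrate. At scales much larger than the lattice spacing, the surface of the film is the graph of a height function $u$ over a planar region. When no new material is supplied, the geometric model derived in \cite{EHPT} leads to the problem
\begin{equation}\label{pde}
\left\{\begin{array}{ll}
u_t+\Delta^2u=\det(D^2u)\qquad & x\in\Omega,\ t>0,\\
u(x,0)=u_0(x) & x\in\Omega,\\
\text{boundary conditions} & x\in\partial\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $\Omega\subset\R^2$ is a smooth bounded domain, and the boundary conditions are either $u=u_\nu=0$ (Dirichlet) or $u=\Delta u=0$ (Navier). All our results hold for both.

Escudero, Gazzola and Peral \cite{EGP} proved that \eqref{pde} is locally well-posed in $W^{2,2}$. Under Dirichlet conditions they found two classes of data whose solutions blow up at a finite time $T$, and they showed that the $W^{1,4}$-norm then diverges. Under Navier conditions, where no energy functional was available outside the radial class (see also \cite{EGHPT,EP}), they showed that certain smooth radial solutions in the disc cease to exist. They asked what happens to the $L^p$-norms, whether some $q\in(1,\infty)$ separates those that blow up from those that do not, and how to treat the Navier problem. The potential well analysis was continued in \cite{XZ1,XZ2,Z2}, and blow-up of the $L^2$-norm for data with negative energy is asserted in \cite{Z1}. Escudero \cite{E} proved that $\int_0^T\|\nabla u\|_\infty^4=\infty$ and found explicit singular solutions, which grow at infinity or satisfy other boundary conditions. The existence of self-similar solutions and their role in the blow-up were raised as open questions in \cite{EGHPT}.

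In this work we determine the Sobolev norms that must blow up. The equation is invariant under $u\mapsto u(\lambda x,\lambda^4t)$, so the spaces $W^{2/p,p}$ are critical, whereas $W^{2,2}$ and $W^{1,4}$ are subcritical. We prove that \emph{every} solution with $T<\infty$ satisfies, for $t$ close to $T$,
\begin{equation}\label{introlower}
\|u(t)\|_{W^{2/p,p}(\Omega)}^p\ge c(\Omega,p)\,|\log(T-t)|\qquad(1<p<\infty).
\end{equation}
In particular $\int_\Omega|\nabla u(t)|^2\to\infty$. In the opposite direction, for every $\Omega$ and every $x_0\in\Omega$ we construct solutions with smooth data whose final profile is $-4\kappa\log|x-x_0|$, with $\kappa>0$, plus a continuous function. They attain the rate \eqref{introlower}, and they show that no norm with $sp<2$ has to blow up. Our main result, Theorem \ref{main}, combines these two facts. It follows that the exponent $q$ above does not exist, and that negative energy does not force the $L^2$-norm to blow up. We do not decide whether the $L^\infty$-norm always blows up.

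Blow-up of critical norms is known for the Navier--Stokes equations \cite{ESS} and for semilinear heat equations \cite{MT,MS}. Our proof uses neither backward uniqueness nor a limit of rescaled solutions. It rests on a variant of the identity behind Levine's concavity method \cite{L}, and on a splitting in the spirit of Calder\'on \cite{C}. The self-similar profile solves an unstable Cahn--Hilliard equation in $\R^4$. Such equations were studied in \cite{AG,EGW}, where the mass-critical exponent plays a special role; ours is mass-supercritical. We find the profile by exploiting positivity in Fourier variables, a mechanism used for a model of the Navier--Stokes equations in \cite{M}, together with a cone argument of Krasnosel'skii type \cite{K}. To transplant it to $\Omega$ we use the familiar principle that a contraction plus a compact operator has only finitely many unstable modes, see e.g.\ \cite{MRRS}.

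The plan of the paper is the following. Section \ref{selfsim} contains the construction of the profile. In Section \ref{lower} we set up the variational structure and prove \eqref{introlower}. In Section \ref{upper} we build the logarithmic singularities and prove Theorem \ref{main}. Section \ref{further} contains two complements and some open problems.

\section{The self-similar problem}\label{selfsim}

We look for a solution in $\R^2\times(-\infty,0)$ of the form
\begin{equation}\label{ustar}
u_*(x,t)=U\big(x/|t|^{1/4}\big)-\kappa\log|t| .
\end{equation}
This amounts to solving
\begin{equation}\label{Ueq}
\kappa+\tfrac14\,y\cdot\nabla U+\Delta^2U=\det(D^2U)\qquad\text{in }\R^2 .
\end{equation}
One of the explicit solutions in \cite{E} has this form, with $U=|y|^4/48$ and $\kappa=-4/3$. We need a profile whose derivatives decay.

\begin{theorem}\label{profile}
There exist $\kappa>0$ and a radial solution $U\in C^\infty(\R^2)$ of \eqref{Ueq} such that
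\begin{equation}\label{Udecay}
|D^kU(y)|\le C_k(1+|y|)^{-k}\qquad\forall k\ge1 .
\end{equation}
\end{theorem}

\subsection{An integral equation with positive kernel}
Write $U_r=-rV(r)$ and regard $V$ as a radial function on $\R^4$. The operator $-r^{-1}\partial_r$ intertwines the radial Laplacians of $\R^2$ and $\R^4$, and it maps $\det(D^2U)=(2r)^{-1}(r^2V^2)_r$ to $-\frac12\Delta(V^2)$. Hence $U$ solves \eqref{Ueq} for some constant $\kappa$ if and only if
\begin{equation}\label{Veq}
\tfrac12V+\tfrac14\,y\cdot\nabla V+\Delta^2V+\tfrac12\Delta(V^2)=0\qquad\text{in }\R^4 .
\end{equation}
We seek $V$ in the form
\begin{equation}\label{VF}
V(y)=2\int_{\R^4}e^{iy\cdot\xi}F(\xi)\,d\xi,\qquad F(\xi)=\frac{f(|\xi|)}{|\xi|^2}.
\end{equation}
Fix a unit vector $e\in\R^4$ and put, for $\rho>0$,
$$
P(f,g)(\rho)=\int_{\R^4}\frac{f(\rho|\eta|)\,g(\rho|e-\eta|)}{|\eta|^2|e-\eta|^2}\,d\eta,\qquad P_f=P(f,f).
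$$
Then $(F*F)(\xi)=P_f(|\xi|)$, and \eqref{Veq} becomes $f'=4\rho^3(f-P_f)$. Therefore we look for a fixed point of
\begin{equation}\label{Phi}
\Phi f(\rho)=\int_\rho^\infty4s^3e^{\rho^4-s^4}P_f(s)\,ds=\int_0^\infty e^{-t}P_f\big((\rho^4+t)^{1/4}\big)\,dt .
\end{equation}
Let $|f|_a=\sup_{\rho>0}(1+\rho)^a|f(\rho)|$. Let $\mathcal B$ be the Banach space of all $f\in C[0,\infty)$ with $|f|_1<\infty$, and let $\K\subset\mathcal B$ be the closed cone of nonnegative nonincreasing functions.

\begin{lemma}\label{compact}
The map $\Phi:\mathcal B\to\mathcal B$ is continuous and compact, $\Phi(\K)\subset\K$, and $|\Phi f|_{a+1}\le C_a|f|_a^2$ for all $a\ge1$.
\end{lemma}
\begin{proof}
Let $f\in\K$. Then $F$ is radially nonincreasing, hence so is $F*F$, and $\Phi f$ is nonnegative and nonincreasing by \eqref{Phi}. The integral $\int F(\eta)F(\xi-\eta)\,d\eta$ is twice the integral over $\{|\eta|\le|\xi-\eta|\}$, and on this set $|\xi-\eta|\ge\max\{|\eta|,|\xi|/2\}$. Thus
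\begin{equation}\label{Pupper}
P_f(\rho)\le C\,\frac{f(\rho/2)}{\rho^2}\int_0^{\rho/2}f(s)s\,ds+C\int_{\rho/2}^\infty f(s)^2\,\frac{ds}s\qquad\forall f\in\K .
\end{equation}
Applying this to $(1+\rho)^{-a}$ we obtain, for arbitrary $f,g$ and $a\ge1$,
\begin{equation}\label{Pbil}
|P(f,g)(\rho)|\le C_a|f|_a|g|_a\big(1+\log^+(1/\rho)\big)(1+\rho)^{-a-1}.
\end{equation}
This yields the estimate for $\Phi$ and, by bilinearity, its continuity. Since $(\Phi f)'=4\rho^3(\Phi f-P_f)$, the image of a bounded set is locally equi-Lipschitz. It is also bounded for $|\cdot|_2$, so it is precompact in $\mathcal B$.
\end{proof}

The main step is an a priori bound.

\begin{lemma}\label{apriori}
There exists $R>0$ such that, if $f\in\K$, $\mu>0$ and $f=\Phi f+\mu e^{-\rho}$, then $|f|_1\le R$.
\end{lemma}
\begin{proof}
All the constants below are absolute. Note that $f>0$.

\textsc{Step 1. Uniform decay.} Let $|\xi|=\rho$. If $|\eta|\ge2\rho/3$ and $\xi\cdot\eta\ge\frac34\rho|\eta|$, then $|\xi-\eta|\le|\eta|$ and $F(\xi-\eta)\ge F(\eta)$. Hence $P_f(\rho)\ge c\int_{2\rho/3}^\infty f^2\,ds/s$. Since $\frac23\,2^{1/4}<\frac45$, we get from \eqref{Phi}
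$$
f(1)\ge(1-e^{-1})P_f(2^{1/4})\ge c\int_{4/5}^\infty f^2\,\frac{ds}s\ge c'f(1)^2+c\int_1^\infty f^2\,\frac{ds}s .
$$
It follows that $f(1)\le C$, and then, using the monotonicity of $f$,
\begin{equation}\label{step1}
\mu\le C,\qquad\int_1^\infty f^2\,\frac{ds}s\le C,\qquad f(\rho)^2\log\rho\le C\quad\forall\rho>1 .
\end{equation}

\textsc{Step 2. A bound near the origin.} Let $0<\delta\le1$ and $1\le|\xi|\le1+\delta/4$. On the ball with center $\delta\xi/(2|\xi|)$ and radius $\delta/4$ we have $|\eta|\le\delta$ and $|\xi-\eta|\le1$. Thus $P_f\ge c\delta^2f(\delta)f(1)$ on $[1,1+\delta/4]$, and \eqref{Phi} gives $f(1)\ge c\delta^3f(\delta)f(1)$. Therefore
\begin{equation}\label{step2}
f(\delta)\le C\delta^{-3}\qquad\forall\delta\in(0,1].
\end{equation}

\textsc{Step 3. A bound for $m=f(0)$.} We may assume $m\ge1$. By \eqref{Pupper} and \eqref{step1}, $P_f(\rho)\le Cm^2\rho^{-1/2}$ for $\rho\le1$. Since $f'\ge-4\rho^3P_f-\mu$, we find $f(\delta)\ge m-Cm^2\delta^{7/2}-C$ for $\delta\le1$. Take $\delta=cm^{-2/7}$ with $c$ small. Then \eqref{step2} gives $m/2-C\le Cm^{6/7}$, so that $m\le C$.

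\textsc{Step 4. Conclusion.} As $P_f$ is nonincreasing, $\Phi f\le P_f$. By \eqref{Pupper}, for $\rho\ge1$,
$$
(1+\rho)f(\rho)\le C|f|_1\Big(\frac1{\rho^2}\int_0^{\rho/2}f(s)s\,ds+f(\rho/2)\Big)+C .
$$
By Steps 1 and 3 the bracket tends to $0$ as $\rho\to\infty$, uniformly in $f$. So there is an absolute $\rho_0$ such that $(1+\rho)f(\rho)\le\frac12|f|_1+C$ for $\rho\ge\rho_0$. For $\rho\le\rho_0$ we have $(1+\rho)f(\rho)\le(1+\rho_0)m$. Since $|f|_1$ is finite, the statement follows.
\end{proof}

\subsection{Existence of the profile}

\begin{proof}[Proof of Theorem \ref{profile}]
For $n\ge1$ the map $f\mapsto(\Phi f+e^{-\rho}/n)/|\Phi f+e^{-\rho}/n|_1$ sends the closed convex set $\{f\in\K;\,|f|_1\le1\}$ into itself. It is continuous and compact, because the denominator is at least $1/n$. Schauder's theorem gives $f_n\in\K$ and $0<\Lambda_n\le C$ such that
$$
|f_n|_1=1,\qquad\Phi f_n+e^{-\rho}/n=\Lambda_nf_n .
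$$
Lemma \ref{apriori} applies to $f_n/\Lambda_n$, with $\mu=1/(n\Lambda_n^2)$, and yields $\Lambda_n\ge1/R$. By compactness, a subsequence of $f_n/\Lambda_n$ converges to some $f\in\K\setminus\{0\}$ with $f=\Phi f$. In particular $f(0)>0$.

By Lemma \ref{compact}, $|f|_a<\infty$ for all $a$. Let $\mathcal D=\rho\,\partial_\rho$. We have
$$
\mathcal Df=4\rho^4(f-P_f),\qquad\mathcal DP(g_1,g_2)=P(\mathcal Dg_1,g_2)+P(g_1,\mathcal Dg_2).
$$
By induction and \eqref{Pbil}, $f$ is smooth on $(0,\infty)$ and $|\mathcal D^kf|_a<\infty$ for all $k,a$. Hence $|D^kF(\xi)|\le C_{k,a}|\xi|^{-2-k}(1+|\xi|)^{-a}$. A dyadic partition of unity and integration by parts in \eqref{VF} then show that $V$ is smooth and
$$
|D^kV(y)|\le C_k(1+|y|)^{-2-k}\qquad\forall k\ge0 .
$$
The function $V$ is real and radial, and it solves \eqref{Veq}. Put $U(y)=-\int_0^{|y|}rV(r)\,dr$ for $y\in\R^2$. Since $\nabla U=-yV$, this function is smooth and satisfies \eqref{Udecay}, and it solves \eqref{Ueq} for some $\kappa\in\R$.

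By \eqref{Ueq} and \eqref{Udecay}, $r^2V(r)\to4\kappa$ as $r\to\infty$. So $\lambda^2V(\lambda y)\to4\kappa|y|^{-2}$ in $\mathcal S'(\R^4)$ as $\lambda\to\infty$. On the other hand, $\lambda^2V(\lambda y)$ is given by \eqref{VF} with $f(|\xi|/\lambda)$ in place of $f(|\xi|)$, so it tends to $8\pi^2f(0)|y|^{-2}$. Therefore $\kappa=2\pi^2f(0)>0$.
\end{proof}

From now on $U$, $\kappa$ and $u_*$ are fixed. By \eqref{Ueq} and \eqref{Udecay}, the function $Z=\kappa+\frac14y\cdot\nabla U$ satisfies $|D^kZ|\le C_k(1+|y|)^{-4-k}$ for all $k\ge0$. Moreover,
\begin{equation}\label{Zformula}
u_*(x,t)=U(x)+\int_{|t|}^1Z\big(x/\sigma^{1/4}\big)\,\frac{d\sigma}\sigma\qquad(-1\le t<0).
\end{equation}
Thus, on compact subsets of $\R^2\setminus\{0\}$, $u_*$ and its space derivatives are Lipschitz continuous in time up to $t=0$. Since $rU_r=-4\kappa+O(r^{-4})$, the limit is $u_*(x,0)=-4\kappa\log|x|+\text{const}$.

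\section{The parabolic problem: blow-up of the critical norms}\label{lower}

Let $\V=W^{2,2}_0(\Omega)$ in the Dirichlet case and $\V=W^{2,2}(\Omega)\cap W^{1,2}_0(\Omega)$ in the Navier case. We write $\|\cdot\|_p$ for the $L^p$-norm, and we endow $\V$ with
$$
(v,w)=\int_\Omega\Delta v\,\Delta w,\qquad\|v\|=\|\Delta v\|_2 ,
$$
a norm equivalent to that of $W^{2,2}(\Omega)$. Let $A$ be the positive self-adjoint operator in $L^2(\Omega)$ defined by this form, that is, $\Delta^2$ with the chosen boundary conditions. For noninteger $s$, $W^{s,p}$ is the Sobolev--Slobodeckij space. We denote by $\|z\|_{\BMO}$ the $\BMO(\R^2)$ seminorm of the extension of $z$ by zero. In this section the constants $c,C>0$ depend only on $\Omega$ and on the exponents involved, unless otherwise stated.

By \cite[Theorem 3.2]{EGP}, for every $u_0\in\V$ problem \eqref{pde} has a unique maximal solution
$$
u\in C([0,T);\V)\cap L^2_{\rm loc}([0,T);D(A))\cap W^{1,2}_{\rm loc}([0,T);L^2(\Omega)),
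$$
and $\|u(t)\|\to\infty$ as $t\to T$ if $T<\infty$. In the latter case we say that $u$ blows up.

\subsection{Preliminary lemmas}
Put
$$
[v,w]=v_{x_1x_1}w_{x_2x_2}+v_{x_2x_2}w_{x_1x_1}-2v_{x_1x_2}w_{x_1x_2},\qquad\Theta(v,w,z)=\int_\Omega[v,w]\,z ,
$$
so that $\det(D^2v)=\frac12[v,v]$. The Gagliardo--Nirenberg inequality for $\|D^2v\|_4$ gives
\begin{equation}\label{bracket}
\|[v,w]\|_2\le C\big(\|v\|_{W^{2,2}}\|w\|_{W^{2,2}}\big)^{3/4}\big(\|v\|_{W^{4,2}}\|w\|_{W^{4,2}}\big)^{1/4}.
\end{equation}
The symmetry in the next lemma is known in the theory of von K\'arm\'an plates, see \cite[Section 1.4]{CL}. It requires no condition on the normal derivatives, and this is why the Navier problem is variational.

\begin{lemma}\label{trilinear}
The form $\Theta$ is symmetric on $\V\times\V\times\V$, where it satisfies
$$
|\Theta(v,w,z)|\le C\|v\|\,\|\nabla w\|_4\|\nabla z\|_4,\qquad|\Theta(v,w,z)|\le C\|v\|\,\|w\|\,\|z\|_{\BMO}.
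$$
\end{lemma}
\begin{proof}
The cofactor matrix of $D^2v$ is symmetric and has divergence free rows. Since $z=0$ on $\partial\Omega$, we get
$$
\Theta(v,w,z)=-\int_\Omega({\rm cof}\,D^2v)\nabla w\cdot\nabla z,
$$
first for smooth $v$ and then by density. This proves the first bound and the symmetry in $(w,z)$. The symmetry in $(v,w)$ is obvious.

Next, extend $v$ and $w$ boundedly to $W^{2,2}(\R^2)$. Then $[v,w]$ is the sum of the Jacobians of $(v_{x_1},w_{x_2})$ and $(w_{x_1},v_{x_2})$. By \cite{CLMS}, its norm in the Hardy space $\mathcal H^1(\R^2)$ is at most $C\|v\|\|w\|$. The second bound follows from the $\mathcal H^1$--$\BMO$ duality.
\end{proof}

For both boundary conditions we define the energy
$$
J(v)=\frac12\|v\|^2-\frac13\int_\Omega v\det(D^2v)=\frac12\|v\|^2-\frac16\Theta(v,v,v).
$$

\begin{lemma}\label{identities}
Any solution of \eqref{pde} satisfies, for a.e.\ $t$,
\begin{equation}\label{ident}
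\frac d{dt}J(u)=-\|u_t\|_2^2,\qquad\frac d{dt}\|u\|_2^2=\|u\|^2-6J(u).
\end{equation}
If $T<\infty$, then
\begin{equation}\label{H2rate}
\|u(t)\|^2\ge c\,(T-t)^{-1/2}\qquad\forall t\in[0,T).
\end{equation}
\end{lemma}
\begin{proof}
By Lemma \ref{trilinear}, $\frac d{dt}J(v)=\int_\Omega(\Delta^2v-\det(D^2v))v_t$ for smooth curves $v$ in $D(A)$. Mollifying in time and using \eqref{bracket}, we extend this formula to $u$ and obtain the first identity. The second one follows by testing the equation with $u$. Testing with $Au$ and using \eqref{bracket}, we get
$$
\frac d{dt}\|u\|^2\le-2\|Au\|_2^2+C\|Au\|_2^{3/2}\|u\|^{3/2}\le C\|u\|^6 .
$$
Integration over $(t,T)$ gives \eqref{H2rate}.
\end{proof}

\subsection{Finite time blow-up}
For Dirichlet conditions, criteria based on the energy can be found in \cite{EGP,XZ1}. The next statement also covers Navier conditions, in any domain and with no symmetry assumption.

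\begin{theorem}\label{criterion}
A solution of \eqref{pde} blows up if and only if $J(u(t_0))<0$ for some $t_0\in[0,T)$. In this case $J(u(t))\to-\infty$ as $t\to T$.
\end{theorem}
\begin{proof}
Let $m=\|u\|_2^2$ and $E=-J(u)$. If $E(t_0)>0$, then for $t\ge t_0$ we have $m'\ge6E>0$ and $E'm\ge(m'/2)^2\ge\frac32Em'$. Hence $Em^{-3/2}$ is nondecreasing and $m'\ge c_0m^{3/2}$ for some $c_0=c_0(u)>0$. This forces $T<\infty$.

Conversely, let $T<\infty$ and suppose that $J(u(t))$ is bounded below. Then $u_t\in L^2(0,T;L^2(\Omega))$ and $m$ is bounded. So $\|u\|^2=6J(u)+2\int_\Omega uu_t$ belongs to $L^2(0,T)$, which contradicts \eqref{H2rate}.
\end{proof}

The following lemma is the core of the section. It says that a solution close to blow-up cannot be negligible at any length scale $\tau^{1/4}$ between $(T-t)^{1/4}$ and a fixed one.

\begin{lemma}\label{key}
There exists $\eps=\eps(\Omega)\in(0,1)$ with the following property. If $u$ blows up, there is $\tau_0=\tau_0(\Omega,T,J(u_0))\in(0,1]$ such that, whenever $0<T-t_1\le\tau\le\tau_0$, it is impossible to write $u(t_1)=\psi+g+h$ with $\psi,h\in L^2(\Omega)$, $g\in\V$ and
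\begin{equation}\label{small}
\sup_{0<s\le\tau}\|e^{-sA}\psi\|_{\BMO}\le\eps,\qquad\tau^{1/4}\|g\|+\tau^{1/8}\|\nabla g\|_4+\tau^{-1/4}\|h\|_2\le\eps .
\end{equation}
\end{lemma}
\begin{proof}
Let $\tau_0\le T/2$ and assume that such a decomposition exists. For $t\in[t_1-\tau,t_1]$ put
$$
\phi(t)=e^{-(t_1-t)A}\psi,\qquad w(t)=u(t)-\phi(t)-g .
$$
Then $w$ is continuous in $L^2(\Omega)$ and $w(t_1)=h$. For $t<t_1$ we have $\phi(t)\in D(A)$ and $w_t=-A(u+\phi)+\frac12[u,u]$. When we test with $w$, the terms $(u,\phi)$ cancel and we find
\begin{equation}\label{keyid}
\frac12\frac d{dt}\|w\|_2^2=\frac12\|u\|^2+\|\phi\|^2-3J(u)+(u+\phi,g)-\frac12\Theta(u,u,\phi)-\frac12\Theta(u,u,g).
\end{equation}
By Lemma \ref{trilinear}, $|\Theta(u,u,\phi)|\le C\eps\|u\|^2$ and
$$
\Theta(u,u,g)=\Theta(2u-\phi,g,\phi)+\Theta(g,w+g,w+g).
$$
Using also $\|\nabla w\|_4^2\le C\|w\|_2^{1/2}\|w\|^{3/2}$, we deduce
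$$
|\Theta(u,u,g)|\le C\eps(\|u\|+\|\phi\|)\|g\|+C\|g\|\,\|\nabla g\|_4^2+C\|g\|\,\|w\|_2^{1/2}\|w\|^{3/2}.
$$
Now $\|w\|\le\|u\|+\|\phi\|+\|g\|$ and $J(u)\le J(u_0)$. For small $\eps$, Young's inequality turns \eqref{keyid} into
\begin{align*}
\frac d{dt}\|w\|_2^2&\ge\frac12\|u\|^2-6|J(u_0)|-C\big(\|g\|^2+\|g\|\,\|\nabla g\|_4^2+\|g\|^4\|w\|_2^2\big)\\
&\ge c\tau^{-1/2}-6|J(u_0)|-C\eps^2\tau^{-1/2}-C\eps^4\tau^{-1}\|w\|_2^2 .
\end{align*}
In the last step we used \eqref{small}, \eqref{H2rate} and $T-t\le2\tau$. Multiply by $\exp(C\eps^4(t-t_1+\tau)/\tau)$, which lies in $[1,2]$ for small $\eps$, and integrate over $(t_1-\tau,t_1)$. We obtain
$$
2\eps^2\tau^{1/2}\ge2\|h\|_2^2\ge c\tau^{1/2}-12|J(u_0)|\tau-2C\eps^2\tau^{1/2}.
$$
This is false if $\eps$ and $|J(u_0)|\tau_0^{1/2}$ are small enough.
\end{proof}

\subsection{The logarithmic lower bound}
Let $Q_\sigma=\sigma Ae^{-\sigma A}$ and $1<p<\infty$. We recall two classical facts.

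First, the realization $A_p$ of $A$ in $L^p(\Omega)$ has for domain the functions of $W^{4,p}(\Omega)$ which satisfy the boundary conditions, and $-A_p$ generates an analytic semigroup \cite{A}. These semigroups are consistent, and they decay exponentially because the spectrum is positive and independent of $p$. Hence $\|Q_\sigma v\|_p+\sigma\|Q_\sigma v\|_{W^{4,p}}\le C\|v\|_p$ and, by the Gagliardo--Nirenberg inequality,
\begin{equation}\label{smoothing}
\|D^kQ_\sigma v\|_q\le C\sigma^{-\frac k4-\frac12(\frac1p-\frac1q)}\|v\|_p\qquad(\sigma>0,\ p\le q<\infty,\ k=0,1,2).
\end{equation}

Second, since $1/p<2/p<1+1/p$, Grisvard's theorem identifies $(L^p,D(A_p))_{1/(2p),p}$ with $\{v\in W^{2/p,p}(\Omega);\ v=0\text{ on }\partial\Omega\}$. By the semigroup description of real interpolation spaces, such functions satisfy
\begin{equation}\label{besov}
\int_0^\infty\big(\sigma^{-\frac1{2p}}\|Q_\sigma v\|_p\big)^p\,\frac{d\sigma}\sigma\le C\|v\|_{W^{2/p,p}(\Omega)}^p ;
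\end{equation}
see \cite[Sections 4.3.3 and 1.14.5]{T}.

\begin{theorem}\label{critical}
For every $p\in(1,\infty)$ there exists $c=c(\Omega,p)>0$ such that any solution of \eqref{pde} which blows up satisfies
$$
\|u(t)\|_{W^{2/p,p}(\Omega)}^p\ge c\log\frac{\tau_0}{T-t}\qquad\forall t\in(T-\tau_0,T),
$$
with $\tau_0$ as in Lemma \ref{key}.
\end{theorem}
\begin{proof}
Fix $t$ and put $v=u(t)$, $v_\sigma=Q_\sigma v$ and $\lambda(\sigma)=\sigma^{-1/(2p)}\|v_\sigma\|_p$. Since $v\in D(A^{1/2})$, we have $\|v_\sigma\|_2\le C\|v\|\min\{\sigma^{1/2},\sigma^{-1}\}$. By the spectral theorem, $v=4\int_0^\infty Q_\sigma v_\sigma\,d\sigma/\sigma$.

We split $v_\sigma=v_\sigma'+v_\sigma''$. If $p\le2$ we take $v'_\sigma=0$. If $p>2$ we take $v'_\sigma=v_\sigma\mathbf 1_{\{\lambda(\sigma)|v_\sigma|\le\delta^2\}}$, with $\delta>0$ to be chosen. For $\tau\in[T-t,\tau_0]$ we then have $v=\psi+g+h$, where
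$$
\psi=4\int_0^\infty Q_\sigma v'_\sigma\,\frac{d\sigma}\sigma,\qquad g=4\int_\tau^\infty Q_\sigma v''_\sigma\,\frac{d\sigma}\sigma,\qquad h=4\int_0^\tau Q_\sigma v''_\sigma\,\frac{d\sigma}\sigma .
$$

\textsc{Step 1. Estimate of $\psi$.} Let $p>2$ and $q=2p$. Then
$$
\|v'_\sigma\|_q^q\le(\delta^2/\lambda(\sigma))^p\|v_\sigma\|_p^p=\delta^q\sigma^{1/2}.
$$
For $s>0$ the function $z_\sigma=Q_\sigma e^{-sA}v'_\sigma$ belongs to $W^{1,q}_0(\Omega)$, and \eqref{smoothing} gives $\|z_\sigma\|_q+\sigma^{1/4}\|\nabla z_\sigma\|_q\le C\delta\sigma^{1/(2q)}$. By the H\"older and Poincar\'e inequalities, the mean oscillation of its zero extension on a disc of radius $r$ is at most
$$
C\min\big\{r^{-2/q}\|z_\sigma\|_q,\ r^{1-2/q}\|\nabla z_\sigma\|_q\big\}\le C\delta\min\big\{(\sigma^{1/4}/r)^{2/q},\ (r/\sigma^{1/4})^{1-2/q}\big\}.
$$
Integrating with respect to $d\sigma/\sigma$ we get $\|e^{-sA}\psi\|_{\BMO}\le C\delta$. We fix $\delta$ so that $C\delta\le\eps$.

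\textsc{Step 2. Estimate of $g$ and $h$.} Let $\gamma=\max\{1,p-1\}$. If $p>2$, then
$$
\|v''_\sigma\|_2^2\le(\delta^2/\lambda(\sigma))^{2-p}\|v_\sigma\|_p^p=C\lambda(\sigma)^{2\gamma}\sigma^{1/2}.
$$
We apply \eqref{smoothing} starting from $L^2$ if $p>2$, and from $L^p$ if $p\le2$. In both cases
$$
\|Q_\sigma v''_\sigma\|_2+\sigma^{3/8}\|\nabla Q_\sigma v''_\sigma\|_4+\sigma^{1/2}\|Q_\sigma v''_\sigma\|\le C\sigma^{1/4}\lambda(\sigma)^\gamma .
$$
Hence, with $k(x)=\min\{x,1/x\}^{1/8}$,
$$
\tau^{1/4}\|g\|+\tau^{1/8}\|\nabla g\|_4+\tau^{-1/4}\|h\|_2\le C\int_0^\infty k(\sigma/\tau)\lambda(\sigma)^\gamma\,\frac{d\sigma}\sigma .
$$

\textsc{Step 3. Summation over the scales.} By Lemma \ref{key} and Step 1, the left hand side above exceeds $\eps$. Since $\gamma<p$ and $\int_0^\infty k(x)\,dx/x<\infty$, H\"older's inequality gives
$$
\int_0^\infty k(\sigma/\tau)\lambda(\sigma)^p\,\frac{d\sigma}\sigma\ge c\qquad\forall\tau\in[T-t,\tau_0].
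$$
We integrate with respect to $d\tau/\tau$ and conclude by \eqref{besov}.
\end{proof}

\section{The parabolic problem: logarithmic singularities}\label{upper}

We now show that $u_*$ describes the blow-up of some solutions of \eqref{pde}. It is convenient to place the singularity at $x=0\in\Omega$ and $t=0$, and to start from a negative time.

Let $t_n=-16^{-n}$ and $I_n=[t_n,t_{n+1}]$. Given $\beta\in(0,1)$, an integer $N\ge0$ and $G\in\{\Omega,\R^2\}$, let $X(G)$ and $Y(G)$ be the Banach spaces of functions on $G\times[t_N,0)$ with norms
\begin{align*}
\|w\|_X&=\sup_{n\ge N}2^{-\beta n}\Big(\|w\|_{C(I_n;W^{2,2}(G))}+\|w\|_{L^2(I_n;W^{4,2}(G))}+\|w_t\|_{L^2(G\times I_n)}\Big),\\
\|h\|_Y&=\sup_{n\ge N}2^{-\beta n}\|h\|_{L^2(G\times I_n)} .
\end{align*}
In this section the constants may depend on $\beta$, $U$ and the cut-off functions, but never on $N$.

\subsection{The linearized problem}

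\begin{lemma}\label{inner}
For all but countably many $\beta\in(0,1)$, and for all $N$, there is a linear map $Y(\R^2)\ni h\mapsto\phi\in X(\R^2)$ such that $\|\phi\|_X\le C\|h\|_Y$, $\phi(t_N)\in C_c^\infty(\R^2)$ and
\begin{equation}\label{innereq}
\phi_t+\Delta^2\phi-[u_*,\phi]=h\qquad\text{in }\R^2\times(t_N,0).
\end{equation}
\end{lemma}
\begin{proof}
\textsc{Step 1. A recurrence.} On $I_0$ the matrix $D^2u_*$ is bounded. So, for $\phi(-1)=a\in W^{2,2}(\R^2)$, equation \eqref{innereq} has a unique strong solution on $I_0$. Testing with $\Delta^2\phi$ and using Gronwall's lemma we get
\begin{equation}\label{block}
\sup_{I_0}\|\Delta\phi\|_2+\|\Delta^2\phi\|_{L^2(\R^2\times I_0)}+\|\phi_t\|_{L^2(\R^2\times I_0)}\le C\big(\|\Delta a\|_2+\|h\|_{L^2(\R^2\times I_0)}\big).
\end{equation}
Let $H$ be the completion of $W^{2,2}(\R^2)$ for the norm $\|\Delta\cdot\|_2$. For $h=0$ put $Sa(x)=2\phi(x/2,-1/16)$. By \eqref{block}, $S$ extends to a bounded operator on $H$.

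Now let $\phi$ solve \eqref{innereq} on $[t_N,0)$. For $n\ge N$ and $t\in I_0$ set
$$
\phi_n(x,t)=2^n\phi(2^{-n}x,16^{-n}t),\qquad h_n(x,t)=8^{-n}h(2^{-n}x,16^{-n}t).
$$
By \eqref{ustar}, the pair $(\phi_n,h_n)$ solves \eqref{innereq} on $I_0$. This scaling preserves all the norms in \eqref{block}, with $I_0$ corresponding to $I_n$. The functions $a_n=\phi_n(-1)$ satisfy
\begin{equation}\label{recurrence}
a_{n+1}=Sa_n+b_n,\qquad\|b_n\|_H\le C2^{\beta n}\|h\|_Y ,
\end{equation}
where $b_n$ depends linearly on $h$ and does not depend on $\phi(t_N)$.

\textsc{Step 2. The spectrum of $S$.} Let $S_0$ be defined as $S$, but for the equation $\phi_t+\Delta^2\phi=0$. Then $\|S_0\|\le1$. By Duhamel's formula, $(S-S_0)a$ is the image of $[u_*,\phi]\in L^2(\R^2\times I_0)$ under a bounded linear map, where $\phi$ is the solution with datum $a$ and $h=0$.

If $a$ is bounded in $H$, then \eqref{block} bounds $D^2\phi$ in $L^2(I_0;W^{2,2})\cap W^{1,2}(I_0;W^{-2,2})$. By the Aubin--Lions lemma, $D^2\phi$ is precompact in $L^2(B\times I_0)$ for every disc $B$. Since $|D^2u_*|\le C|x|^{-2}$, the functions $[u_*,\phi]$ are precompact in $L^2(\R^2\times I_0)$. Hence $S-S_0$ is compact, and the spectrum of $S$ in $\{|z|>1\}$ consists of isolated eigenvalues of finite algebraic multiplicity.

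We take any $\beta$ such that the circle $|z|=2^\beta$ contains none of them. Let $\Pi_+$ and $\Pi_-$ be the spectral projections for the exterior and the interior of this circle. They are real, $\Pi_+$ has finite rank, and for some $\omega>0$
\begin{equation}\label{dichotomy}
\|S^k\Pi_-\|\le C2^{(\beta-\omega)k},\qquad\|S^{-k}\Pi_+\|\le C2^{-(\beta+\omega)k}\qquad\forall k\ge0 .
\end{equation}

\textsc{Step 3. Choice of the initial datum.} As $C_c^\infty(\R^2)$ is dense in $H$, it has a finite dimensional subspace $\mathcal E$ which $\Pi_+$ maps bijectively onto $\Pi_+H$. Define $a_N\in\mathcal E$ by
$$
\Pi_+a_N=-\sum_{j\ge N}S^{N-1-j}\Pi_+b_j ,
$$
and let $\phi$ solve \eqref{innereq} with $\phi(x,t_N)=2^{-N}a_N(2^Nx)$. By \eqref{dichotomy} and the equivalence of norms on $\mathcal E$, we have $\|a_N\|_H+\|a_N\|_2\le C2^{\beta N}\|h\|_Y$. By \eqref{recurrence},
$$
a_n=S^{n-N}\Pi_-a_N+\sum_{j=N}^{n-1}S^{n-1-j}\Pi_-b_j-\sum_{j\ge n}S^{n-1-j}\Pi_+b_j ,
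$$
whence $\|a_n\|_H\le C2^{\beta n}\|h\|_Y$. Then \eqref{block} gives the required bounds for $\Delta\phi$, $\Delta^2\phi$ and $\phi_t$ on each $I_n$. Finally,
$$
\|\phi(t)\|_2\le4^{-N}\|a_N\|_2+\sum_{n\ge N}|I_n|^{1/2}\|\phi_t\|_{L^2(\R^2\times I_n)}\le C\|h\|_Y ,
$$
which completes the estimate of $\|\phi\|_X$.
\end{proof}

Fix $\chi_0,\chi_1,\chi_2,\chi_3\in C_c^\infty(\Omega)$ such that $\chi_0=1$ near $0$ and $\chi_{j+1}=1$ near the support of $\chi_j$. Put
$$
\bar u=\chi_3u_*,\qquad Lw=w_t+\Delta^2w-[\bar u,w].
$$

\begin{lemma}\label{inverse}
Let $\beta$ be as in Lemma \ref{inner}. For large $N$ there is a linear map $\mathcal G:Y(\Omega)\to X(\Omega)$, with $\|\mathcal G\|\le C$, such that $w=\mathcal Gh$ satisfies $Lw=h$, the boundary conditions, and $w(t_N)\in C_c^\infty(\Omega)$.
\end{lemma}
\begin{proof}
Given $h\in Y(\Omega)$, let $\phi$ be provided by Lemma \ref{inner} with right hand side $\chi_1h$. Let $\psi$ solve $\psi_t+A\psi=(1-\chi_1)h$ with $\psi(t_N)=0$. The maximal regularity estimate \cite[Theorem 3.1]{EGP} on $(t_N,t_{n+1})$, together with $\beta>0$, gives $\|\psi\|_X\le C\|h\|_Y$. Put $\mathcal Rh=\chi_2\phi+(1-\chi_0)\psi$. Since $\chi_2\chi_1+(1-\chi_0)(1-\chi_1)=1$ and $\bar u=u_*$ near the support of $\chi_2$,
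\begin{align*}
L\mathcal Rh-h={}&\big(\Delta^2(\chi_2\phi)-\chi_2\Delta^2\phi\big)-\big([u_*,\chi_2\phi]-\chi_2[u_*,\phi]\big)\\
&-\big(\Delta^2(\chi_0\psi)-\chi_0\Delta^2\psi\big)-[\bar u,(1-\chi_0)\psi].
\end{align*}
The right hand side contains derivatives of $\phi$ and $\psi$ of order at most three. Its coefficients vanish near $x=0$, so they are bounded uniformly in $t\in[-1,0)$. By interpolation,
$$
\int_{I_n}\|\phi\|_{W^{3,2}}^2\le C|I_n|^{1/2}\|\phi\|_{C(I_n;W^{2,2})}\|\phi\|_{L^2(I_n;W^{4,2})}\le C4^{-n}4^{\beta n}\|\phi\|_X^2 ,
$$
and likewise for $\psi$. Hence $\|L\mathcal Rh-h\|_Y\le C2^{-N}\|h\|_Y$. For large $N$ we may take $\mathcal G=\mathcal R(L\mathcal R)^{-1}$.
\end{proof}

\subsection{Solutions with a logarithmic singularity}

\begin{theorem}\label{example}
Let $x_0\in\Omega$ and $1<\theta<2$. There exists $u_0\in C_c^\infty(\Omega)$ such that the solution of \eqref{pde} blows up at some $T\le1$ and
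$$
u(x,t)-U\Big(\frac{x-x_0}{(T-t)^{1/4}}\Big)-\kappa\log\frac1{T-t}
$$
extends to a function in $C([0,T];W^{\theta,2}(\Omega))$.
\end{theorem}
\begin{proof}
We may assume $x_0=0$. Choose $\beta\in(0,2-\theta)$ as in Lemma \ref{inner}. The function $u=\bar u+w$ solves the equation on $(t_N,0)$ if
$$
Lw=r+\det(D^2w),\qquad r:=\det(D^2\bar u)-\bar u_t-\Delta^2\bar u .
$$
The error $r$ vanishes near $x=0$. By \eqref{Zformula} it is bounded on $\Omega\times[-1,0)$, so $\|r\|_Y\le C4^{-N}$. By \eqref{bracket} and H\"older's inequality in time,
$$
\|[w_1,w_2]\|_{L^2(\Omega\times I_n)}\le C|I_n|^{1/4}4^{\beta n}\|w_1\|_X\|w_2\|_X ,
$$
and therefore $\|[w_1,w_2]\|_Y\le C2^{-(1-\beta)N}\|w_1\|_X\|w_2\|_X$. For large $N$ the map $h\mapsto r+\det(D^2\mathcal Gh)$ is thus a contraction of the closed unit ball of $Y(\Omega)$. Let $h$ be its fixed point and $w=\mathcal Gh$. Then $u=\bar u+w$ solves the equation and the boundary conditions on $[t_N,0)$, and $u(t_N)\in C_c^\infty(\Omega)$.

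For $t,t'\in I_n$, the difference $w(t)-w(t')$ is $O(2^{(\beta-2)n})$ in $L^2(\Omega)$ and $O(2^{\beta n})$ in $W^{2,2}(\Omega)$. Hence it is $O(2^{(\beta+\theta-2)n})$ in $W^{\theta,2}(\Omega)$. These bounds are summable, so $w\in C([t_N,0];W^{\theta,2}(\Omega))$. The same is true of $(1-\chi_3)u_*$ by \eqref{Zformula}, and therefore of $u-u_*$. Since $W^{\theta,2}(\Omega)\subset C(\overline\Omega)$, we have $u(0,t)=-\kappa\log|t|+O(1)\to+\infty$, so $u$ blows up at $t=0$. A translation in time by $T=16^{-N}$ completes the proof.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{main}
Consider \eqref{pde} in a smooth bounded domain $\Omega\subset\R^2$, with Dirichlet or Navier conditions. Let $s\ge0$ and $1\le p<\infty$.

(i) If $sp\ge2$, then $\|u(t)\|_{W^{s,p}(\Omega)}\to\infty$ as $t\to T$ for every solution which blows up.

(ii) If $sp<2$, there is a solution with $u_0\in C_c^\infty(\Omega)$ which blows up and stays bounded in $W^{s,p}(\Omega)$. A single solution stays bounded in $L^q(\Omega)$ for all $q<\infty$ and in $W^{1,q}(\Omega)$ for all $q<2$.

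(iii) If $sp=2$ and $p>1$, every solution which blows up satisfies
$$
\liminf_{t\to T}\frac{\|u(t)\|_{W^{s,p}(\Omega)}^p}{|\log(T-t)|}\ge c(\Omega,p)>0,
$$
and there is one for which this quotient stays bounded as $t\to T$.
\end{theorem}
\begin{proof}
Statement (i) follows from Theorem \ref{critical}, because $W^{s,p}(\Omega)\subset W^{2/p,p}(\Omega)$ if $p>1$, and $W^{s,1}(\Omega)\subset W^{1,2}(\Omega)$ if $s\ge2$. The lower bound in (iii) is Theorem \ref{critical}.

In the remaining statements $sp\le2$ and $s<2$. Take $\theta\in(\max\{1,s\},2)$, so that $W^{\theta,2}(\Omega)\subset W^{s,p}(\Omega)$, and consider the solution of Theorem \ref{example}. It suffices to estimate the integral in \eqref{Zformula}. The functions $Z_\sigma=Z(\cdot/\sigma^{1/4})$ satisfy
$$
\|Z_\sigma\|_{W^{s,p}(\R^2)}\le C\sigma^{(2/p-s)/4}\qquad(0<\sigma\le1).
$$
If $sp<2$, this bound is integrable with respect to $d\sigma/\sigma$. Since any $\theta>1$ serves for all the spaces $L^q$ and $W^{1,q}$ listed in (ii), this proves (ii).

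If $sp=2$, we use $W^{2/p,p}=(L^p,W^{2,p})_{1/p,p}$ and $\|Z_\sigma\|_p+\sigma^{1/2}\|Z_\sigma\|_{W^{2,p}}\le C\sigma^{1/(2p)}$. The $J$-method of real interpolation \cite[Section 1.6]{T} gives
$$
\Big\|\int_{T-t}^1Z_\sigma\,\frac{d\sigma}\sigma\Big\|_{W^{2/p,p}(\R^2)}^p\le C\int_{T-t}^1\frac{d\sigma}\sigma=C|\log(T-t)| .
$$
This completes the proof of (iii).
\end{proof}

\begin{remark}
By Theorem \ref{criterion}, the energy of the solutions in Theorem \ref{example} tends to $-\infty$. Restarting them at a later time, we obtain data with arbitrarily negative energy whose solutions blow up with bounded $L^2$-norm. So the blow-up of the $L^2$-norm asserted in \cite{Z1} cannot hold for all data with negative energy. A differential inequality for $\|u\|_2^2$ bounds $T$ from above, but the solution may cease to exist before this quantity diverges.
\end{remark}

\section{Further results and open problems}\label{further}

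\subsubsection*{Blow-up of the Lebesgue norms.}
In an annulus, the solutions of Theorem \ref{example} coexist with solutions having the opposite behavior.

\begin{proposition}
Let $\Omega=\{a<|x|<b\}$ with $a>0$. There exist radial solutions of \eqref{pde} which blow up, and all of them satisfy $\|u(t)\|_p\to\infty$ as $t\to T$ for every $p>1$.
\end{proposition}
\begin{proof}
By uniqueness, radial data have radial solutions. For radial $v\in\V$ we have $J(v)=\frac12\|v\|^2+\frac\pi3\int_a^bv_r^3\,dr$. This takes negative values, so Theorem \ref{criterion} gives existence. We may assume $p\le2$. The Gagliardo--Nirenberg inequality on $(a,b)$ and $J(u)\le J(u_0)$ yield
$$
\tfrac12\|u\|^2\le J(u_0)+C\|u\|^\alpha\|u\|_p^{3-\alpha},\qquad\alpha=\frac{4p+6}{3p+2}<2 .
$$
Since $\|u(t)\|\to\infty$, the statement follows.
\end{proof}

\subsubsection*{The endpoint $p=\infty$.}
For the uniform norm we have the following partial result.

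\begin{proposition}\label{uniform}
If $u$ blows up and $t_n\to T$, then $u(t_n)$ does not converge uniformly in $\Omega$.
\end{proposition}
\begin{proof}
By \cite{S}, $\|e^{-sA}\psi\|_\infty\le C\|\psi\|_\infty$ for $0<s\le1$ and for all $\psi\in C(\overline\Omega)$ vanishing on $\partial\Omega$. Suppose that $u(t_n)$ converges uniformly. The limit vanishes on $\partial\Omega$, so there is $g\in C_c^\infty(\Omega)$ such that $2C\|u(t_n)-g\|_\infty\le\eps$ for large $n$. Then $\psi=u(t_n)-g$, $h=0$ and $\tau=T-t_n$ satisfy \eqref{small} for large $n$. This contradicts Lemma \ref{key}.
\end{proof}

We end with two questions that our methods leave open.

\medskip\noindent
$\bullet$ {\bf Blow-up of the $L^\infty$-norm.}\par
The solutions of Theorem \ref{example} are unbounded, and by Proposition \ref{uniform} a bounded solution can only blow up by losing equicontinuity. We do not know whether this can happen. A natural candidate would be a nonconstant bounded solution of \eqref{Ueq} with $\kappa=0$, in the plane or in a half-plane. The positivity used in Section \ref{selfsim} forces $\kappa>0$, so it cannot produce such a profile.

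\medskip\noindent
$\bullet$ {\bf Uniqueness and stability of the profile.}\par
Does $\Phi$ have only one nontrivial fixed point in $\K$? Does the logarithmic singularity occur for an open set of initial data? Lemma \ref{inner} controls finitely many unstable modes, but it does not tell whether they all come from translations in space and time.

\end{document}
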